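\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Zd}{{\mathbb Z}^d}
\newcommand{\B}{{\mathcal B}}
\newcommand{\uu}{{\mathbf u}}

\begin{document}

\title[Sharp norm control in the Beurling algebra]{Wiener's Lemma for Infinite Matrices: Sharp Norm Control in the Beurling Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Beurling algebra $\B$ of infinite matrices admits norm-controlled inversion in $\B(\ell^q_w)$ for every $1<q<\infty$ and every discrete Muckenhoupt $A_q$-weight $w$, and for no $A_1$-weight when $q=1$. The control function is exponential. Its exponent has the optimal order in the condition number, in the $A_q$-bound and, for the trivial weight, in $q$. We also obtain exponential bounds for left inverses of stable matrices, and we characterize the solid sequence spaces on which norm control holds.
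\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of inverses in the \emph{Beurling algebra} $\B$. It consists of the matrices $A=(A(x,y))_{x,y\in\Zd}$ with
\[
\|A\|_\B:=\sum_{z\in\Zd}\ \sup_{|x-y|\ge|z|}|A(x,y)|<\infty,
\]
where $|\cdot|$ is the maximum norm on $\Zd$. Sun \cite{sun11} introduced $\B$ as a noncommutative counterpart of Beurling's algebra $A^*(\mathbb T)$ of periodic functions \cite{beurling}.

For $1\le q<\infty$ and a positive sequence $w$, the space $\ell^q_w$ has the norm $\|c\|_{q,w}:=(\sum_x|c(x)|^qw(x))^{1/q}$. Write $\langle w\rangle_Q$ for the mean of $w$ on a cube $Q\subset\Zd$, and put
\[
A_1(w):=\sup_Q\frac{\langle w\rangle_Q}{\min_Qw},\qquad
A_q(w):=\sup_Q\,\langle w\rangle_Q\,\big\langle w^{-1/(q-1)}\big\rangle_Q^{q-1}\quad(q>1).
\]
If $A_q(w)<\infty$, then $w$ is a \emph{discrete $A_q$-weight}. For such weights it is proved in \cite{sun11} that
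\begin{equation}\label{sun.eq}
\|AB\|_\B\le C_d\|A\|_\B\|B\|_\B\quad\text{and}\quad
\|A\|_{\B(\ell^q_w)}\le C_dA_q(w)^{1/q}\|A\|_\B .
\end{equation}
Here $\B(X)$ is the algebra of bounded operators on $X$, and $C_d,c_d$ denote positive constants that depend only on $d$. The main theorems of \cite{sun11} state that $\B$ is inverse-closed in $\B(\ell^q_w)$, and that the $\ell^q_w$-stability of a matrix in $\B$ does not depend on $q$ or $w$.

\bigskip

The quantitative form of inverse-closedness is \emph{norm-controlled inversion} \cite{gk1,nikolski}. For a sequence space $X$ on which $\B$ acts, it means that
\[
H_X(\kappa):=\sup\big\{\|A^{-1}\|_\B:\ \|A\|_\B\le\kappa,\ \|A^{-1}\|_{\B(X)}\le1\big\}
\]
is finite for every $\kappa$. The Wiener algebra of absolutely convergent Fourier series has no norm control \cite{nikolski,stafney}, whereas matrix algebras with additional polynomial decay do \cite{fs,gk2}. The results closest to ours concern the subalgebras $\B_{p,\alpha}\subset\B$, in which the decreasing majorant of a matrix, multiplied by $(1+|z|)^\alpha$, lies in $\ell^p$. For $\alpha>d(1-1/p)$, Shin and Sun \cite{ss19} proved norm control in $\B(\ell^2)$, and Fang, Shin and Sun \cite{fss} proved polynomial norm control in $\B(\ell^q_w)$ for $1\le q<\infty$. Both papers also treat matrices on graphs. An abstract Beurling class of operators is shown to be inverse-closed in \cite{bk}.

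The estimates in \cite{fss,ss19} do not cover $\B=\B_{1,0}$ itself. They rest on a uniform rate of approximation by band matrices, and the unit ball of $\B$ has no such rate. In fact, the introduction of \cite{ss19} states, with a reference to \cite{stafney}, that $\B_{1,0}$ has no norm control in $\B(\ell^2)$. But \cite{stafney} deals with the Wiener algebra, and our first theorem shows that its conclusion does not carry over to $\B$. Put
\[
q':=\frac q{q-1}\quad\text{and}\quad\gamma(q):=\frac1q+\max\Big(1,\frac1{q-1}\Big).
\]

\begin{thm}\label{main.tm}
Let $1<q<\infty$ and let $w$ be a discrete $A_q$-weight. If $A\in\B$ is invertible on $\ell^q_w$, then
\[
\|A^{-1}\|_\B\le\|A^{-1}\|_{\B(\ell^q_w)}
\exp\Big(C_{d,q}\,A_q(w)^{\gamma(q)}\,\|A\|_\B\,\|A^{-1}\|_{\B(\ell^q_w)}\Big),
\]
where $C_{d,q}$ depends only on $d$ and $q$. For $w\equiv1$ one may take $C_{d,q}=C_d\,qq'$.
\end{thm}

This is proved in Section \ref{inversion.section}. In Section \ref{lower.section} we show that the range of $q$ and each factor in the exponent are optimal.

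\begin{thm}\label{sharp.tm}
Let $1<q<\infty$.
\begin{itemize}
\item[(i)] For every discrete $A_1$-weight $w$, $H_{\ell^1_w}(\kappa)=\infty$ when $\kappa\ge C_dA_1(w)$.
\item[(ii)] For every discrete $A_q$-weight $w$, $H_{\ell^q_w}(\kappa)\ge\exp(c_d\kappa)$ when $\kappa\ge C_d$.
\item[(iii)] $H_{\ell^q}(\kappa)\ge\exp(c_d\,qq'\kappa)$ when $\kappa\ge C_d$.
\item[(iv)] For every $T\ge1$ there is a weight $w$ with $A_q(w)\le T$ such that
$H_{\ell^q_w}(\kappa)\ge\exp(c_{d,q}T^{\gamma(q)}\kappa)$ when $\kappa\ge C_dT^{1/q}$. Here $c_{d,q}>0$ depends only on $d$ and $q$.
\end{itemize}
\end{thm}

For example, the optimal power of the $A_2$-bound is $3/2$. By transposition, (i) also rules out norm control in $\B(\ell^\infty)$.

\bigskip

In Section \ref{stability.section} we drop the assumption of invertibility and make the stability theorem of \cite{sun11} quantitative.

\begin{thm}\label{left.tm}
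Let $1<q<\infty$ and let $w$ be a discrete $A_q$-weight. Suppose that $A\in\B$ and $\beta>0$ satisfy $\beta\|c\|_{q,w}\le\|Ac\|_{q,w}$ for all $c\in\ell^q_w$. Then there is $B\in\B$ with $BA=I$ and
\[
\|B\|_\B\le\beta^{-1}\exp(C\|A\|_\B/\beta),
\]
where $C$ depends only on $d$, $q$ and $A_q(w)$.
\end{thm}

Applying \eqref{sun.eq} to $B$ gives the following comparison of stability bounds.

\begin{cor}
In the situation of Theorem \ref{left.tm},
\[
\|c\|_{p,v}\le C_dA_p(v)^{1/p}\beta^{-1}\exp(C\|A\|_\B/\beta)\,\|Ac\|_{p,v}
\]
for all $1\le p<\infty$, all discrete $A_p$-weights $v$ and all $c\in\ell^p_v$.
\end{cor}

By Theorem \ref{sharp.tm}, the exponential growth in Theorem \ref{left.tm} is optimal and $q=1$ must be excluded. We do not determine how the best constant $C$ for \emph{left} inverses depends on $q$ and $A_q(w)$.

\bigskip

The contrast between $q=1$ and $q>1$ is part of a general dichotomy. Let $X$ be any solid sequence space on which $\B$ acts and in which finitely supported sequences are dense. Then $\B$ is inverse-closed in $\B(X)$ (Proposition \ref{wiener.prop}). Norm control holds if and only if $X$ and its dual satisfy a reverse doubling condition, and in that case $\log H_X(\kappa)$ is comparable to $\kappa$ for large $\kappa$ (Theorems \ref{inversion.tm} and \ref{lower.tm}).

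Our proofs start from commutators with cutoff functions, a technique of Sj\"ostrand \cite{sjostrand} that is developed in \cite{fss,ss09,ss19,sun11}. Those papers work at one sufficiently large scale. We use all scales together. The errors made at the individual scales have a sum bounded by a multiple of $\|A\|_\B$, and a discrete Gronwall inequality turns this into an exponential bound. For left inverses we also borrow the testing argument behind Caccioppoli's inequality in elliptic regularity theory.

\section{A class of sequence spaces}\label{class.section}

This section introduces the sequence spaces that we use and two constants attached to them.

We call a Banach space $X$ of complex sequences on $\Zd$ \emph{admissible} if
\begin{itemize}
\item the finitely supported sequences form a dense subspace of $X$;
\item $X$ is solid, that is, $|f|\le|g|$ and $g\in X$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$;
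\item there is a constant $M$ with $\|A\|_{\B(X)}\le M\|A\|_\B$ for all $A\in\B$.
\end{itemize}
Let $M=M(X)\ge1$ be the least such constant. Under the pairing $\langle f,g\rangle=\sum_xf(x)g(x)$, the dual $X'$ is a solid sequence space and the adjoint of $A\in\B$ is the transpose $A^T$. Hence $\B$ acts on $X'$ with the same constant $M$.

We write $\chi_S$ for the indicator of a set $S$, $\delta_y:=\chi_{\{y\}}$, and $f\otimes g$ for the matrix $(f(x)g(y))_{x,y}$. Absolute values and inequalities of matrices are taken entrywise. For $k\ge0$ put
\[
Q_k(x):=\{y:|y-x|<4^k\},\qquad\omega_k(x):=\|\chi_{Q_k(x)}\|_X,\qquad\omega'_k(x):=\|\chi_{Q_k(x)}\|_{X'} .
\]
We omit $x$ when it is fixed. For a cube $Q$, the matrix $\chi_Q\otimes\chi_Q$ has $\B$-norm at most $2^d\#Q$ and operator norm $\|\chi_Q\|_X\|\chi_Q\|_{X'}$. Therefore
\begin{equation}\label{product.eq}
4^{kd}\le\omega_k\omega'_k\le2^dM\,\#Q_k\le4^dM4^{kd}.
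\end{equation}
Since $\omega_k$ and $\omega_k'$ are nondecreasing in $k$, this gives
\begin{equation}\label{doubling.eq}
\omega_m\le4^dM4^{(m-k)d}\omega_k\quad\text{and}\quad\omega'_m\le4^dM4^{(m-k)d}\omega'_k\qquad(m\ge k).
\end{equation}
The \emph{reverse doubling bound} of $X$ is
\[
\Lambda=\Lambda(X):=\sup_{x\in\Zd,\ m\ge0}\ \sum_{k=0}^m\Big(\frac{\omega_k(x)}{\omega_m(x)}+\frac{\omega'_k(x)}{\omega'_m(x)}\Big)\in[2,\infty].
\]

\begin{prop}\label{spaces.prop}
Let $1\le q<\infty$ and let $w$ be a discrete $A_q$-weight. Then $X=\ell^q_w$ is admissible, with $M\le C_dA_q(w)^{1/q}$. Moreover:
\begin{itemize}
\item[(i)] If $q>1$, then $\Lambda\le C_{d,q}M^{\max(q,q')}$. There is also $\sigma\in(0,1]$, depending only on $d,q,A_q(w)$, such that $\omega'_k(x)\le4^{-\sigma(m-k)}\omega'_m(x)$ for all $x$ and $m\ge k$.
\item[(ii)] If $q>1$ and $w\equiv1$, then $M=1$ and $\Lambda\le2qq'$.
\item[(iii)] If $q=1$, then $\Lambda=\infty$.
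\end{itemize}
\end{prop}

\begin{proof}
The first assertion follows from \eqref{sun.eq}.

(i) The set $S=Q_{k+1}\setminus Q_k$ contains at least half of $Q_{k+1}$. By \eqref{product.eq},
$\|\chi_S\|_X\ge\#S/\omega'_{k+1}\ge(2^{d+1}M)^{-1}\omega_{k+1}$. As $\omega_k^q=\omega_{k+1}^q-\|\chi_S\|_X^q$, we get
\[
\omega_k\le\exp\big(-q^{-1}(2^{d+1}M)^{-q}\big)\,\omega_{k+1}.
\]
Since $X'$ is a weighted $\ell^{q'}$ space, the same holds for $\omega'_k$ with $q'$ in place of $q$. Both claims follow.

(ii) Schur's test gives $M=1$. Also $\omega_k/\omega_m\le4^{(k-m)/q}$ and $\omega'_k/\omega'_m\le4^{(k-m)/q'}$, so $\Lambda\le2(q+q')=2qq'$.

(iii) Here $\omega'_k(x)=\max_{Q_k(x)}1/w$. Choose $x\in Q_m(0)$ with $\omega'_0(x)=\omega'_m(0)$. By \eqref{doubling.eq}, $\omega'_m(x)\le\omega'_{m+1}(0)\le16^dM\omega'_0(x)$. Hence $\Lambda\ge(m+1)/(16^dM)$ for every $m$.
\end{proof}

We shall split a matrix $A\in\B$ according to scale. Let $A_0$ be its diagonal part. For $m\ge1$, let $A_m$ be the part of $A$ with $4^{m-1}\le|x-y|<4^m$. Put
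\[
a_m:=4^{md}\sup_{x,y}|A_m(x,y)|,\qquad P_m(x,y):=4^{-md}\chi_{Q_m(x)}(y).
\]
For $m\ge1$, at least $4^{(m-1)d}$ points $z$ satisfy $4^{m-2}<|z|\le4^{m-1}$. Thus
\begin{equation}\label{split.eq}
A=\sum_{m\ge0}A_m,\qquad|A_m|\le a_mP_m,\qquad\|P_m\|_\B\le2^d,\qquad\sum_{m\ge0}a_m\le4^d\|A\|_\B .
\end{equation}
A bounded sequence $\eta$ acts by multiplication. The commutator $[A,\eta]:=A\eta-\eta A$ has entries $A(u,v)(\eta(v)-\eta(u))$.

\section{Norm-controlled inversion}\label{inversion.section}

In this section we prove the following extension of Theorem \ref{main.tm}. The constants $C$ below depend only on $d$.

\begin{thm}\label{inversion.tm}
Let $X$ be admissible with $\Lambda(X)<\infty$. If $A\in\B$ is invertible on $X$, then $A^{-1}\in\B$ and
\[
\|A^{-1}\|_\B\le\|A^{-1}\|_{\B(X)}\exp\big(C_dM(X)\Lambda(X)\|A\|_\B\|A^{-1}\|_{\B(X)}\big).
\]
\end{thm}

Theorem \ref{main.tm} follows from this and Proposition \ref{spaces.prop}, because $(1+\max(q,q'))/q=\gamma(q)$.

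For the proof we normalize $\|A^{-1}\|_{\B(X)}=1$ and put $\kappa:=\|A\|_\B$. By \eqref{sun.eq}, $1\le\|A^n\|_{\B(X)}\le M(C\kappa)^n$ for all $n$, so $\kappa\ge1/C$. Given $y\in\Zd$, define
\[
\eta_k(z):=\min\big(1,\max(0,\,2\cdot4^{-k}|z-y|-1)\big),\qquad k\ge0.
\]
This function vanishes for $|z-y|\le4^k/2$ and equals $1$ outside $Q_k(y)$. If $m<k$ and the $(u,v)$ entry of $[A_m,\eta_k]$ is nonzero, then $u$ and $v$ both lie in
$S_k:=\{z:4^{k-1}<|z-y|<5\cdot4^{k-1}\}$. Hence
\begin{equation}\label{commutator.eq}
|[A_m,\eta_k]|\le2\cdot4^{m-k}a_m\,\chi_{S_k}P_m\chi_{S_k}\qquad(m<k).
\end{equation}
We first estimate the columns and rows of $A^{-1}$.

\begin{lem}\label{column.lem}
There is $K\le CM\exp(CM\Lambda\kappa)$ such that $c:=A^{-1}\delta_y\in X$ and $b:=(A^T)^{-1}\delta_x\in X'$ satisfy
\[
\|c\|_1,\quad\|b\|_1,\quad\omega'_k(y)\|c\chi_{\Zd\setminus Q_k(y)}\|_X,\quad\omega_k(x)\|b\chi_{\Zd\setminus Q_k(x)}\|_{X'}\ \le\ K
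\]
for all $x,y\in\Zd$ and $k\ge0$.
\end{lem}

\begin{proof}
We treat $c$, with all cubes centered at $y$. The proof for $b$ is obtained by interchanging $X$ and $X'$.

To avoid the factor $M$ in \eqref{doubling.eq}, we replace $\omega'_k$ by $\nu_k:=\sum_{n\ge0}4^{-n(d+1)}\omega'_{k+n}$. By \eqref{product.eq} and the definition of $\Lambda$,
\begin{equation}\label{nu.eq}
\omega'_k\le\nu_k,\qquad\nu_{k+1}\le4^{d+1}\nu_k,\qquad\omega_k\nu_k\le CM4^{kd},\qquad\sum_{k=0}^m\nu_k\le\Lambda\nu_m .
\end{equation}
Let $Q_{-1}:=\emptyset$, and for $k\ge-1$ put
\[
T_k:=\|c\chi_{\Zd\setminus Q_k}\|_X,\qquad s_k:=\sum_{j=-1}^k\nu_{j+1}T_j .
\]
Then $s_{-1}\le\nu_0\omega_0\le CM$. H\"older's inequality on the sets $Q_{j+1}\setminus Q_j$, together with \eqref{nu.eq}, gives
\begin{equation}\label{mass.eq}
\sum_{z\in Q_k}|c(z)|\le s_{k-1}\quad\text{and}\quad\nu_{k+1}T_{k-1}\le Cs_{k-1}\qquad(k\ge0).
\end{equation}

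Fix $k\ge0$. Since $\eta_kAc=0$,
\[
T_k\le\|\eta_kc\|_X\le\|A(\eta_kc)\|_X\le\sum_{m\ge0}\|[A_m,\eta_k]c\|_X .
\]
For $m<k$, \eqref{commutator.eq} bounds the $m$-th term by $CM4^{m-k}a_mT_{k-1}$. For $m\ge k$, write $[A_m,\eta_k]=\zeta A_m-A_m\zeta$, where $\zeta:=1-\eta_k$ is supported in $Q_k$. By \eqref{mass.eq},
\[
|A_m(\zeta c)|\le a_m4^{-md}s_{k-1}\chi_{Q_{m+1}},\qquad
|\zeta A_mc|\le a_m4^{-md}\big(s_{k-1}+\omega'_{m+1}T_{k-1}\big)\chi_{Q_k}.
\]
So the $m$-th term is at most
\[
a_m4^{-md}\big(2\omega_{m+1}s_{k-1}+\omega_k\omega'_{m+1}T_{k-1}\big)
\le CMa_m\Big(\frac{s_{k-1}}{\nu_{m+1}}+\frac{\omega_k}{\omega_m}T_{k-1}\Big).
\]
Multiply by $\nu_{k+1}$, sum over $m$ and use \eqref{mass.eq}. This yields $s_k-s_{k-1}\le CM\lambda_ks_{k-1}$, where
\[
\lambda_k:=\sum_{m<k}4^{m-k}a_m+\sum_{m\ge k}a_m\Big(\frac{\nu_{k+1}}{\nu_{m+1}}+\frac{\omega_k}{\omega_m}\Big).
\]
By \eqref{nu.eq} and \eqref{split.eq}, $\sum_k\lambda_k\le(1+2\Lambda)\sum_ma_m\le C\Lambda\kappa$. Hence $s_k\le CM\exp(CM\Lambda\kappa)$ for all $k$. The lemma follows from \eqref{mass.eq} and $\omega'_kT_k\le s_k$.
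\end{proof}

\begin{proof}[Proof of Theorem \ref{inversion.tm}]
Let $b$, $c$ and $K$ be as in Lemma \ref{column.lem}, and put $B(x,y):=c(x)$. Always $|B(x,y)|\le K$. Suppose that $4^{k+2}\le|x-y|<4^{k+3}$ with $k\ge0$. Then $\eta_{k+1}(x)=1$, and therefore
\[
B(x,y)=\langle A^Tb,\eta_{k+1}c\rangle=\sum_{m\ge0}\langle b,[A_m,\eta_{k+1}]c\rangle .
\]
For $m>k$, the $m$-th term is at most $a_m4^{-md}\|b\|_1\|c\|_1\le a_m4^{-md}K^2$ in modulus. For $m\le k$ we use \eqref{commutator.eq}. The set $S_{k+1}$ is disjoint from $Q_k(x)$ and $Q_k(y)$, so the $m$-th term is at most
\[
CM4^{m-k}a_m\frac{K^2}{\omega_k(x)\omega'_k(y)}\le CM^2K^2\,4^{m-k}a_m4^{-kd}.
\]
Here we used $\omega_k(y)\le\omega_{k+4}(x)\le CM\omega_k(x)$ and \eqref{product.eq}. Altogether,
\[
|B|\le CKP_2+CM^2K^2\sum_{k\ge0}\Big(\sum_{m\ge0}4^{-|m-k|}a_m\Big)P_{k+3}.
\]
Thus $\|B\|_\B\le CK+CM^2K^2\kappa$. Since $M,\Lambda\ge1$ and $\kappa\ge1/C$, this is at most $\exp(CM\Lambda\kappa)$ after enlarging $C$. Finally, $B$ agrees with $A^{-1}$ on finitely supported sequences, and hence on $X$.
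\end{proof}

\section{$\ell^q_w$-stability}\label{stability.section}

In this section we prove Theorem \ref{left.tm}, and then Wiener's lemma on all admissible spaces. The argument of Section \ref{inversion.section} is not available, because $A^T$ need not be stable.

Let $X=\ell^q_w$ be as in Theorem \ref{left.tm}. Constants may now depend on $d$, $q$ and $A_q(w)$. We normalize $\beta=1$, so that $\kappa:=\|A\|_\B\ge1/M$. With $\sigma$ from Proposition \ref{spaces.prop}, put
\[
A^{(k)}:=\sum_{m\le k}A_m,\qquad\epsilon_k:=\sum_{m\ge0}4^{-\sigma|m-k|}a_m .
\]
Then $a_k\le\epsilon_k\le4\epsilon_{k+1}$ and $\sum_k\epsilon_k\le C\kappa$.

Define the averages
\[
E_kf(x):=4^{-kd}\sum_y\varphi_k(x-y)|f(y)|,\qquad\varphi_k(z):=\exp(-4^{-k}|z|).
\]
They commute with each other and satisfy
\[
|f|\le E_0f,\qquad E_kf\le4^dE_{k+1}f,\qquad E_k1\le C,\qquad P_k|f|\le3E_kf.
\]
Since $\varphi_m(x-y)\le3\varphi_m(x-z)$ for $z\in Q_m(y)$, we also have
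\begin{equation}\label{far.eq}
(P_m|f|)(y)\le3\,\varphi_k(x-y)^{-1/4}E_mf(x)\qquad(m>k).
\end{equation}
Next,
\begin{equation}\label{shell.eq}
\varphi_k(x-\cdot)^{1/4}\le\chi_{Q_k(x)}+\sum_{n\ge1}\exp(-4^{n-2})\chi_{Q_{k+n}(x)},
\end{equation}
so \eqref{doubling.eq} gives
\begin{equation}\label{phi.eq}
\|\varphi_k(x-\cdot)^{1/4}\|_X\le C\omega_k(x),\qquad\|\varphi_k(x-\cdot)^{1/4}\|_{X'}\le C\omega'_k(x).
\end{equation}

We recall the reverse H\"older inequality: there is $s>1$, depending only on $d,q,A_q(w)$, such that $\langle w^s\rangle_Q^{1/s}\le C\langle w\rangle_Q$ for all cubes $Q$. See \cite[Chapter V]{stein}, applied to the step function that extends $w$ to $\mathbb R^d$. Fix $r:=\max(4,qs/(s-1))$. H\"older's inequality gives $\|f\chi_Q\|_X\le C\|\chi_Q\|_X\langle|f|^r\rangle_Q^{1/r}$. Combining this with $\varphi_k^{1/2}\le\varphi_k^{1/4}\varphi_k^{1/r}$, \eqref{shell.eq} and \eqref{doubling.eq}, we obtain
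\begin{equation}\label{rh.eq}
\|\varphi_k(x-\cdot)^{1/2}f\|_X\le C\omega_k(x)\big(E_k|f|^r(x)\big)^{1/r}.
\end{equation}

We also need the discrete Gronwall inequality. Let $u_j,g_j,\gamma_j\ge0$, with $(u_j)$ bounded and $(\gamma_j)$ summable. If $u_j\le g_j+\sum_{m>j}\gamma_mu_m$ for all $j$, then
\begin{equation}\label{gronwall.eq}
u_j\le g_j+\sum_{m>j}\gamma_mg_m\prod_{j<n<m}(1+\gamma_n).
\end{equation}
Indeed, $Z_j:=\sum_{m>j}\gamma_mu_m$ tends to $0$ and satisfies $Z_{j-1}\le(1+\gamma_j)Z_j+\gamma_jg_j$. If $g_j=g$ is constant, the right side of \eqref{gronwall.eq} equals $g\prod_{m>j}(1+\gamma_m)$.

\bigskip

The proof of Theorem \ref{left.tm} rests on two lemmas. The first shows that $A$ remains stable after truncation at any scale where $\epsilon_k$ is small, although the discarded part may have large norm. Its localization step follows \cite{ss09,sjostrand}.

\begin{lem}\label{truncation.lem}
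There are constants $\epsilon_*,C_1>0$ with the following property. Let $\epsilon_k\le\epsilon_*$, let $c$ be finitely supported, and put $f:=A^{(k)}c$. Then $\|c\|_X\le2\|f\|_X$, and
\begin{equation}\label{truncation.eq}
E_jc\le C_1\big(E_j|f|^r\big)^{1/r}+C_1\sum_{j<m\le k}\epsilon_mE_mc\qquad(0\le j\le k).
\end{equation}
\end{lem}

\begin{proof}
Fix $j\ge0$ and let $\zeta_z(u):=\max(0,1-4^{-j}|u-z|)$. For $m\le j$,
\[
\|[A_m,\zeta_z]c\|_X\le C4^{m-j}a_m\|c\chi_{Q_{j+1}(z)}\|_X .
\]
For $m>j$, H\"older's inequality, \eqref{product.eq} and Proposition \ref{spaces.prop}(i) give
\[
\|A_m(\zeta_zc)\|_X\le a_m4^{-md}\omega_{m+1}(z)\omega'_j(z)\|c\chi_{Q_j(z)}\|_X\le C4^{-\sigma(m-j)}a_m\|c\chi_{Q_j(z)}\|_X .
\]
The stability of $A$ therefore implies
\[
\|\zeta_zc\|_X\le\|\zeta_zA^{(j)}c\|_X+C\epsilon_j\|c\chi_{Q_{j+1}(z)}\|_X .
\]
Take the $\ell^q$-norm in $z\in\Zd$. The sum $\sum_z\zeta_z(u)^q$ is independent of $u$ and is at least $2^{-q}4^{jd}$. Hence
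\begin{equation}\label{global.eq}
\|c\|_X\le\|A^{(j)}c\|_X+C\epsilon_j\|c\|_X .
\end{equation}
This gives the first assertion if $\epsilon_*$ is small.

Suppose now that $j\le k$ and $\epsilon_j\le\epsilon_*$. Fix $x$ and put $\phi:=\varphi_j(x-\cdot)^{1/2}$. For $m\le j$ we have $|[A_m,\phi]c|\le4^{m-j}a_mP_m|\phi c|$. Applying \eqref{global.eq} to $\phi c$ and decreasing $\epsilon_*$ if necessary, we get
\begin{equation}\label{weighted.eq}
\|\phi c\|_X\le2\|\phi A^{(j)}c\|_X .
\end{equation}
By \eqref{phi.eq} and \eqref{product.eq}, $E_jc(x)\le4^{-jd}\|\phi\|_{X'}\|\phi c\|_X\le C\|\phi c\|_X/\omega_j(x)$. For $m>j$, \eqref{far.eq} and \eqref{phi.eq} give $\|\phi A_mc\|_X\le Ca_m\omega_j(x)E_mc(x)$. Thus
\begin{equation}\label{local.eq}
E_jc(x)\le C\,\frac{\|\phi A^{(k)}c\|_X}{\omega_j(x)}+C\sum_{j<m\le k}a_mE_mc(x),
\end{equation}
and \eqref{truncation.eq} follows from \eqref{rh.eq}.

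If instead $\epsilon_j>\epsilon_*$, then $j<k$ and $\epsilon_{j+1}>\epsilon_*/4$. In this case \eqref{truncation.eq} follows from $E_jc\le4^dE_{j+1}c$.
\end{proof}

Let $\tau>0$ be a small constant, to be fixed below, with $\tau\le\epsilon_*$ and $C_1\tau\le\log2$. Call an integer $k\ge0$ \emph{good} if
\[
\sum_{n=m}^k\epsilon_n\le\tau(k-m+1)\qquad\text{for all }0\le m\le k,
\]
and \emph{bad} otherwise. As in the rising sun lemma, any finite set of bad integers can be covered, starting from its largest element, by disjoint intervals on which this inequality fails. Therefore
\begin{equation}\label{bad.eq}
\#\{k:k\text{ is bad}\}\le\tau^{-1}\sum_n\epsilon_n\le C\kappa/\tau .
\end{equation}

The second lemma solves the transposed equation at a good scale. The solution may be exponentially large, but its averages are bounded independently of $\kappa$.

\begin{lem}\label{dual.lem}
The constant $\tau$ can be chosen so that the following holds. Let $k$ be good, $x_0\in\Zd$ and $\rho:=\varphi_k(x_0-\cdot)$. Let $\Omega\subset\Zd$ be finite and let $\|g\|_\infty\le1$. Then there is a sequence $b$ with
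\[
\|b\|_\infty\le\exp(C\kappa),\qquad\|E_kb\|_\infty\le C,
\]
such that
\begin{equation}\label{euler.eq}
\langle\rho b,A^{(k)}h\rangle=\langle\rho g,h\rangle\qquad\text{for all $h$ supported in }\Omega .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{truncation.lem}, $A^{(k)}$ is injective on the finite-dimensional space of sequences supported in $\Omega$. So the functional
\[
c\longmapsto\frac1r\sum_u\rho(u)|(A^{(k)}c)(u)|^r-\operatorname{Re}\langle\rho g,c\rangle
\]
has a minimizer $c$ in that space. Put $f:=A^{(k)}c$ and $b:=|f|^{r-2}\bar f$. Differentiating in the directions $h$ and $\sqrt{-1}\,h$ gives \eqref{euler.eq}.

For $0\le j\le k$, define the norm $N_j(h):=\|E_j|h|^r\|_\infty^{1/r}$ and the finite numbers
\[
F_j:=N_j(f),\qquad U_j:=\|E_jc\|_\infty,
\]
\[
\Gamma_j:=\max\Big\{\sum_{j<m\le k}\epsilon_mU_m,\ \Big(1+\sum_{j<m\le k}\epsilon_mF_m^{r-1}\Big)^{1/(r-1)}\Big\}.
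\]
H\"older's inequality gives $\|E_jb\|_\infty\le CF_j^{r-1}$, and \eqref{truncation.eq} gives
\begin{equation}\label{U.eq}
U_j\le C_1(F_j+\Gamma_j).
\end{equation}
We claim that
\begin{equation}\label{claim.eq}
F_j+U_j\le C_2\Gamma_j\qquad\text{for every good }j\le k .
\end{equation}
The constants in the proof of this claim do not depend on $\tau$.

Fix a good $j\le k$, and put $V_m:=N_j(E_mc)$ for $m\le j$. Apply $N_j$ to \eqref{truncation.eq} at scale $m$. Since $E_jE_m=E_mE_j$, this gives
\[
V_m\le C(F_j+\Gamma_j)+C_1\sum_{m<n\le j}\epsilon_nV_n .
\]
By \eqref{gronwall.eq} and the goodness of $j$,
\[
V_m\le C(F_j+\Gamma_j)\exp(C_1\tau(j-m))\le C2^{j-m}(F_j+\Gamma_j).
\]
Moreover $a_m\le\epsilon_m\le\tau(j-m+1)$. Hence
\begin{equation}\label{V.eq}
\sum_{m\le j}4^{m-j}a_mV_m\le C\tau(F_j+\Gamma_j).
\end{equation}

Fix $x$, put $\psi:=4^{-jd}\varphi_j(x-\cdot)$, and take $h=\psi c/\rho$ in \eqref{euler.eq}. Subtract the resulting identity from $E_j|f|^r(x)=\langle\psi b,A^{(k)}c\rangle$. We obtain
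\[
E_j|f|^r(x)\le U_j+\sum_{m\le k}a_m\sum_{u,v}|b(u)|P_m(u,v)\Delta(u,v)|c(v)|,
\]
where $\Delta(u,v):=|\psi(u)-\psi(v)\rho(u)/\rho(v)|$. Let $|u-v|<4^m$.
\begin{itemize}
\item If $m\le j$, then $\Delta(u,v)\le C4^{m-j}\psi(u)$. By H\"older's inequality, the sum over $u,v$ is at most $C4^{m-j}F_j^{r-1}V_m$.
\item If $j<m\le k$, then $\Delta(u,v)\le\psi(u)+3\psi(v)$. The sum over $u,v$ is at most $C(F_j^{r-1}U_m+F_m^{r-1}U_j)$.
\end{itemize}
Taking the supremum over $x$ and using \eqref{U.eq} and \eqref{V.eq}, we find
\[
F_j^r\le C(F_j+\Gamma_j)\Gamma_j^{r-1}+C\tau F_j^{r-1}(F_j+\Gamma_j)+CF_j^{r-1}\Gamma_j .
\]
If $F_j\ge\Gamma_j$, the right side is at most $C\tau F_j^r+CF_j^{r-1}\Gamma_j$. We now fix $\tau$ so small that $C\tau\le1/2$ here. Then $F_j\le C\Gamma_j$ in all cases, and \eqref{claim.eq} follows from \eqref{U.eq}.

To finish, put $W_j:=\max\{\Gamma_j,(F_j+U_j)/C_2\}$. Since $k$ is good, $W_k=\Gamma_k=1$. In particular $\|E_kb\|_\infty\le C$. For $1\le j\le k$, the definition of $\Gamma_{j-1}$ gives $\Gamma_{j-1}\le(1+C\epsilon_j)W_j$. If $j-1$ is good, then $W_{j-1}=\Gamma_{j-1}$ by \eqref{claim.eq}. If $j-1$ is bad, then $F_{j-1}+U_{j-1}\le4^d(F_j+U_j)$, so $W_{j-1}\le4^d(1+C\epsilon_j)W_j$. By \eqref{bad.eq}, $W_0\le\exp(C\kappa)$. Hence $\|b\|_\infty\le F_0^{r-1}\le\exp(C\kappa)$.
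\end{proof}

\begin{proof}[Proof of Theorem \ref{left.tm}]
Let $c$ be finitely supported, let $x\in\Zd$ and let $k$ be good. Apply Lemma \ref{dual.lem} with $x_0=x$, $\Omega=\operatorname{supp}c$, and $g$ such that $gc=|c|$. Taking $h=c$ in \eqref{euler.eq} and using \eqref{far.eq}, we get
\[
E_kc(x)\le\|b\|_\infty E_k(Ac)(x)+3\Big(4^{-kd}\sum_u\rho(u)^{3/4}|b(u)|\Big)\sum_{m>k}a_mE_mc(x).
\]
The factor in parentheses is at most $C$, because the sum of $|b|$ over any cube $Q_k(z)$ is at most $C4^{kd}$. For bad $k$ we use $E_kc\le4^dE_{k+1}c$ instead. Thus for all $k\ge0$,
\[
E_kc(x)\le\exp(C\kappa)E_k(Ac)(x)+\sum_{m>k}\gamma_mE_mc(x),
\]
where $\gamma_m:=Ca_m+4^d$ if $m-1$ is bad, and $\gamma_m:=Ca_m$ otherwise. By \eqref{bad.eq}, $\sum_m\gamma_m\le C\kappa$. Now \eqref{gronwall.eq} yields
\begin{equation}\label{pointwise.eq}
|c(x)|\le\sum_yG(x-y)|(Ac)(y)|,
\end{equation}
with $G:=\exp(C\kappa)\big(\varphi_0+\sum_{m\ge1}\gamma_m4^{-md}\varphi_m\big)$. The sequence $G$ is positive, radially decreasing and independent of $c$, and $\sum_zG(z)\le\exp(C\kappa)$ after enlarging $C$. (An estimate of the form \eqref{pointwise.eq}, without a uniform bound for $G$, is the key lemma of \cite{sun11}.)

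By \eqref{pointwise.eq}, $Ac\mapsto c(x)$ is a well-defined functional of norm at most one on a subspace of $\ell^1_{G(x-\cdot)}$. By the Hahn--Banach theorem, there are numbers $B(x,y)$ with $|B(x,y)|\le G(x-y)$ and $c(x)=\sum_yB(x,y)(Ac)(y)$ for all finitely supported $c$. Thus $BA=I$ and $\|B\|_\B\le\exp(C\kappa)$.
\end{proof}

If no uniform bound is required, one large scale suffices, as in \cite{sun11}. This needs no reverse doubling.

\begin{prop}\label{wiener.prop}
Let $X$ be any admissible space. Every $A\in\B$ that is bounded below on $X$ has a left inverse in $\B$. In particular, $\B$ is inverse-closed in $\B(X)$.
\end{prop}

\begin{proof}
Assume that $\|c\|_X\le\|Ac\|_X$ for all $c\in X$. Since $\sum_{m\le j}4^{m-j}a_m+\sum_{m>j}a_m\to0$, inequality \eqref{weighted.eq} holds for all large $j$. Hence so does \eqref{local.eq} with $k=\infty$, where $C$ depends only on $d$ and $M$. By \eqref{doubling.eq}, $\|\delta_y\|_X\le C(1+|x-y|)^d\omega_j(x)$. So the first term in \eqref{local.eq} is at most $C(j)E_{j+1}(Ac)(x)$, with $C(j)$ depending on $j$. Also $E_mc\le9E_mE_jc$ for $m>j$. Thus, for finitely supported $c$,
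\[
E_jc\le C(j)E_{j+1}(Ac)+\Theta E_jc,\qquad\Theta(x,y):=C\sum_{m>j}a_m4^{-md}\varphi_m(x-y).
\]
Fix $j$ so large that $\sum_n\Theta^n$ converges in $\B$. Iterating and using $|c|\le4^{jd}E_jc$, we obtain \eqref{pointwise.eq} with some positive, summable, radially decreasing $G$. The Hahn--Banach argument completes the proof.
\end{proof}

\section{Sharpness}\label{lower.section}

In this section we prove Theorem \ref{sharp.tm} and the following converse of Theorem \ref{inversion.tm}. The constants $C$ again depend only on $d$.

\begin{thm}\label{lower.tm}
Let $X$ be admissible.
\begin{itemize}
\item[(i)] If $\Lambda(X)<\infty$, then $H_X(\kappa)\ge\exp(c_d\kappa)$ for $\kappa\ge C_d$.
\item[(ii)] If $\Lambda(X)=\infty$, then $H_X(\kappa)=\infty$ for $\kappa\ge C_dM(X)$.
\end{itemize}
\end{thm}

All our lower bounds for $\|A^{-1}\|_\B$ come from $\|A^{-1}\|_\B\ge\|A^{-1}\|_{\B(\ell^1)}$. Two of the examples use a bilateral shift of averages. Given disjoint, finite, nonempty sets $R_n\subset\Zd$, $n\in\ZZ$, put
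\begin{equation}\label{shift.eq}
\begin{gathered}
U:=I+\sum_nD_n,\qquad D_n:=\frac{(\chi_{R_{n-1}}-\chi_{R_n})\otimes\chi_{R_n}}{\#R_n},\\
\widetilde U:=I+\sum_n\frac{(\chi_{R_{n+1}}-\chi_{R_n})\otimes\chi_{R_n}}{\#R_n}.
\end{gathered}
\end{equation}
Then $U\chi_{R_n}=\chi_{R_{n-1}}$ and $\widetilde U\chi_{R_n}=\chi_{R_{n+1}}$. Both matrices fix every sequence whose sum over each $R_n$ is zero. So they are mutually inverse on finitely supported sequences.

The matrices $D_n$ occupy disjoint sets of columns. A matrix with bandwidth at most $C\ell$ and entries at most $C\ell^{-d}$, where $\ell\ge1$, has $\B$-norm bounded in terms of $d$. We apply this fact to the sum of all terms that have the same size $\ell$.

\subsection{Proof of Theorem \ref{lower.tm}}
(i) Center all cubes at $0$. Since $(m+1)\omega'_0\le\Lambda\omega'_m$, we have $\omega'_m\to\infty$. Choose $0=k_0<k_1<\cdots$ with $2^{d+2}M\omega'_{k_{l-1}}/\omega'_{k_l}\le2^{-l-1}$. Put $Y_0:=\{0\}$, and for $l\ge1$ put
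\[
Y_l:=Q_{k_l}\setminus Q_{k_{l-1}},\qquad V_l:=\frac2{\#Y_l}\,\chi_{Y_l}\otimes\chi_{Y_{l-1}} .
\]
Since $\#Y_l\ge\#Q_{k_l}/2$, we have $\|V_l\|_\B\le C$, and \eqref{product.eq} gives $\|V_l\|_{\B(X)}\le2^{-l-1}$. For $L\ge1$, the matrix $A:=2(I-\sum_{l=1}^LV_l)$ therefore satisfies $\|A\|_\B\le CL$ and $\|A^{-1}\|_{\B(X)}\le1$. On the other hand,
\[
A^{-1}\delta_0=\sum_{l=0}^L2^{l-1}\frac{\chi_{Y_l}}{\#Y_l}.
\]
Hence $H_X(CL)\ge2^{L-1}$, which proves (i).

(ii) Let $p\ge2$ be an integer. If $\omega_{k+p}(x)\ge2\omega_k(x)$ and $\omega'_{k+p}(x)\ge2\omega'_k(x)$ held for all $k$ and $x$, then $\Lambda\le4p$. So one of these inequalities fails for some $k$ and $x$. Put $\uu:=(1,0,\dots,0)$, $\ell:=4^{k+p-1}$ and
\[
R_n:=\begin{cases}Q_k(x)+n(2\cdot4^k-1)\uu,&n\le0,\\
x+(4^k+(n-1)\ell)\uu+\{0,\dots,\ell-1\}^d,&n\ge1.\end{cases}
\]
These are consecutive cubes of only two sizes, and $R_1\subset Q_{k+p}(x)$. With $Z:=\chi_{R_1}\otimes\chi_{R_0}/\#R_0$, we have $\|U\|_\B\le C$ and $\|\widetilde U-Z\|_\B\le C$. By \eqref{product.eq},
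\[
\|Z\|_{\B(X)}\le2^dM\frac{\omega_{k+p}(x)}{\omega_k(x)},\qquad
\|Z^T\|_{\B(X)}\le2^dM\frac{\omega'_{k+p}(x)}{\omega'_k(x)} .
\]
Thus one of $U$ and $U^T$ has an inverse of norm at most $CM$ on $X$. But both inverses have $\B$-norm at least $\#R_1/\#R_0\ge2^{-d}4^{(p-1)d}$. Multiplying that matrix by $CM$ and letting $p\to\infty$ proves (ii).
\hfill$\square$

\subsection{Proof of Theorem \ref{sharp.tm}}
The dependence on $q$ and on the weight comes from the following construction.

\begin{lem}\label{example.lem}
There is $C_0\ge1$, depending only on $d$, with the following property. Let $1<q<\infty$ and $\mu\ge1$ satisfy $q\mu^q\ge C_0$. Then there is a weight $w$, with $w\equiv1$ if $\mu=1$, such that $A_q(w)\le C_0\mu^q$ and
\[
H_{\ell^q_w}(\kappa)\ge\exp\big(q\mu^{q+1}\kappa/C_0\big)\qquad\text{for }\kappa\ge C_0\mu .
\]
\end{lem}

\begin{proof}
Put $t:=\mu^{-q}$ and $N:=\lceil2^{q/t}\rceil$, so that $2\le N^t\le4^q$. Let
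\[
v(x):=(1+|x|)^{-d(1-t)},\qquad R(z,\ell):=2\big(z\uu+\{0,\dots,\ell-1\}^d\big)\subset2\Zd .
\]
Define $w:=\mu^qv$ on $\bigcup_{n\ge1}(\uu+R(N^n,N^n))$, and $w:=v$ elsewhere.

We first bound $A_q(w)$. Let $Q$ be a cube with $\ell^d$ points, and let $\varrho:=\max_Q(1+|x|)$. On $Q$ we have $w\ge\varrho^{-d(1-t)}$. If $\ell\le\varrho/2$, then also $w\le2^d\mu^q\varrho^{-d(1-t)}$ on $Q$. If $\ell>\varrho/2$, then
\[
\sum_{x\in Q}w(x)\le\sum_{|x|<\varrho}v(x)+\mu^q\sum_{n\ge1,\ N^n\le\varrho}N^{ndt}\le C\mu^q\varrho^{dt}.
\]
Hence $A_q(w)\le A_1(w)\le C\mu^q$.

Fix $L\ge1$, and take $R_n:=R(z_n,\ell_n)$ in \eqref{shift.eq}, where
\[
(z_n,\ell_n):=\begin{cases}(n,1),&n\le0,\\(N^n,N^n),&1\le n\le L,\\((n-L+1)N^L,N^L),&n>L.\end{cases}
\]
These sets are disjoint, $R_0=\{0\}$, and $R_{n-1}\cup R_n$ has diameter at most $4\ell_n$. On each $R_n$ we have $w=v$, and $v$ varies by a factor of at most $2^d$. The sums $v_n:=\sum_{R_n}v$ satisfy $v_{n+1}\le CN^{dt}v_n$. Indeed, $v_n$ is comparable to $N^{ndt}$ for $0\le n\le L$, while $v_{n+1}\le3^dv_n$ for $n<0$ and for $n\ge L$. Thus $(v_{n+1}/v_n)^{1/q}\le C$. Also $|\langle c\rangle_{R_n}|^qv_n\le2^d\sum_{R_n}|c|^qw$ by Jensen's inequality. It follows that
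\[
\|U^{-1}\|_{\B(\ell^q_w)}=\|\widetilde U\|_{\B(\ell^q_w)}\le C_3,
\]
where $C_3\ge1$ depends only on $d$. Put $\theta:=1/(2C_3)$. Then $(U-\theta I)^{-1}=\sum_{n\ge1}\theta^{n-1}\widetilde U^n$ has norm at most $2C_3$ on $\ell^q_w$.

Next we use the points of large weight to lower the $\B$-norm. Define $J$ by
\[
J\delta_x:=\mu^{-1}\delta_{x+\uu},\qquad J\delta_{x+\uu}:=\mu\delta_x\qquad(x\in R_1\cup\dots\cup R_L),
\]
and $J\delta_y:=\delta_y$ for all other $y$. Then $J^2=I$, $\|J\|_{\B(\ell^q_w)}\le2^d$ and $\|J\|_\B\le3^d\mu$. With $C_4:=2^{d+1}C_3$, let
\[
A:=C_4J(U-\theta I)=C_4\Big((1-\theta)J+\sum_nJD_n\Big).
\]
Then $\|A^{-1}\|_{\B(\ell^q_w)}\le1$. The matrix $JD_n$ has its nonzero columns in $R_n$, bandwidth at most $5\ell_n$ and entries at most $\ell_n^{-d}$. For $2\le n\le L$ its entries are at most $\mu^{-1}\ell_n^{-d}$. Grouping the terms with $n\le0$, and likewise those with $n>L$, we obtain
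\[
\|A\|_\B\le C_5(\mu+L/\mu),
\]
where $C_5\ge1$ depends only on $d$.

Finally, $A^{-1}\delta_0=C_4^{-1}\sum_{n\ge1}\theta^{n-1}\chi_{R_n}$. Since $N\ge2^{q\mu^q}\ge2^{C_0}$, for $C_0$ large we get
\[
\|A^{-1}\|_\B\ge C_4^{-1}\theta^{L-1}N^{dL}\ge N^{L/2}\ge2^{q\mu^qL/2}.
\]
For $\kappa\ge2C_5\mu$, take $L:=\lfloor\kappa\mu/(2C_5)\rfloor\ge\kappa\mu/(4C_5)$. Then $\|A\|_\B\le\kappa$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp.tm}]
Parts (i) and (ii) follow from Theorem \ref{lower.tm} and Proposition \ref{spaces.prop}.

For (iii) and (iv) we use duality. If $w^*:=w^{-1/(q-1)}$, then $A_q(w)=A_{q'}(w^*)^{q-1}$, and transposition gives $H_{\ell^q_w}=H_{\ell^{q'}_{w^*}}$. Put $p:=\max(q,q')$, and let $\mu\ge1$ satisfy $p\mu^p\ge C_0$. Apply Lemma \ref{example.lem} with exponent $p$, and pass to the dual weight if $q<2$. We obtain a weight $w$, trivial if $\mu=1$, with
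\[
A_q(w)\le C_0\mu^q\quad\text{and}\quad H_{\ell^q_w}(\kappa)\ge\exp\big(p\mu^{p+1}\kappa/C_0\big)\quad(\kappa\ge C_0\mu).
\]

If $p\ge C_0$, the choice $\mu=1$ proves (iii), because $qq'\le2p$. If $p<C_0$, then (iii) follows from (ii).

If $T\ge C_0^2$, the choice $\mu=(T/C_0)^{1/q}$ proves (iv), because $(p+1)/q=\gamma(q)$. If $T<C_0^2$, then (iv) follows from (ii) with $w\equiv1$.
\end{proof}

\end{document}
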